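\documentclass[10pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\setlist[enumerate,1]{label=(\arabic*)}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\SU}{\operatorname{SU}}
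\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\lra}{\longrightarrow}

\title{The topological complexity of lines, bitangents and flexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the covering of the space of smooth cubic surfaces obtained by
ordering the $27$ lines has Schwarz genus $19$, and that the coverings obtained
by ordering the $28$ bitangents or the $24$ flexes of a plane quartic have
Schwarz genus $15$. The previous lower bounds, due to Chen and Gu, were $16$,
$9$ and $9$. It follows that, in Smale's model of computation, these three
problems require $18$, $14$ and $14$ branchings, and that these numbers suffice
on every compact set of inputs. For cubic surfaces the genus is one less than
the bound given by the dimension. Both inequalities are proved using Tate
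cohomology and the integral $W(E_6)$-module structure on the cohomology of the
moduli space of marked cubic surfaces.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

By the theorem of Cayley and Salmon, a smooth complex cubic surface contains
exactly $27$ lines. The lines move continuously with the surface, but monodromy
prevents us from listing them continuously. One can measure this failure by the
least number of open sets which cover the space of smooth cubic surfaces and on
each of which a continuous list exists. This number is the \emph{Schwarz genus}
\cite{Sch66} of the covering by all orderings of the lines.

Smale \cite{Sma87} observed that numbers of this kind bound from below the number
of branchings in any algorithm that approximates the solutions of a problem, its
\emph{topological complexity}. His example was the covering by the ordered roots
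of a polynomial in one variable. Vassiliev \cite{Vas88} showed that its genus
attains the upper bound given by the homotopy dimension of the base when the
degree is a prime power. De Concini, Procesi and Salvetti \cite{DPS04} showed
that it does not in degree $6$ (see also \cite{Aro06}).

The same question for the classical problems of enumerative geometry was taken
up by Chen and Wan \cite{CW23}, for the flexes of a plane cubic, and by Chen and
Gu \cite{CG24}, for the three problems below. Their method is to restrict the
covering to the orbit of a single symmetric surface or curve under the
projective unitary group. This left the three genera undetermined, and the
purpose of this work is to compute them:
\[
\begin{array}{l|c|c|c}
 & \text{lower bound of \cite{CG24}} & \text{dimension bound} & \text{genus}\\ \hline
\text{$27$ lines on a cubic surface} & 16 & 20 & 19\\
\text{$28$ bitangents of a plane quartic} & 9 & 15 & 15\\
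\text{$24$ flexes of a plane quartic} & 9 & 15 & 15
\end{array}
\]

We describe the setup for cubic surfaces. Let $Z$ be the space of marked smooth
cubic surfaces in $\PP^3$. The Weyl group $W = W(E_6)$ acts freely on $Z$ by
changing the marking, and there is a $W$-equivariant principal
$\PGL_4(\CC)$-bundle
\[
    \pi\colon Z \lra \cM
\]
over the four-dimensional moduli space of marked cubic surfaces. The fibers have
the homotopy type of the closed $15$-manifold $\PU_4$. Their fundamental classes
assemble to a class $\tau$ of degree $-16$ in the equivariant Tate cohomology of
$\cM$. The amount by which the genus exceeds $16$ is governed by the number of
cohomology groups of $\cM$ that are needed to support $\tau$.

\begin{exa}
The first improvement over a single orbit can be seen directly. Let
$V \cong (\ZZ/3)^3$ be the group of diagonal automorphisms of the Fermat surface,
regarded as a subgroup of $W$. It fixes two markings $x_+, x_- \in \cM$ of that
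surface. Each gives a free action of $V$ on $\PU_4$, hence a class in
$H_{15}(V;\ZZ)$, and these two classes are different (cf.\ Lemma
\ref{lem:fermat}). If the genus were $16$, then $Z$ would map equivariantly to a
free $V$-complex $E$ of dimension $15$. Since $\cM$ is connected, the two fibers
would have the same class in $H_{15}(E)$. But the transfer
$H_{15}(E/V) \to H_{15}(E)$ is injective in the top degree, so the two classes
in $H_{15}(V;\ZZ)$ would agree. Thus the genus is at least $17$.
\end{exa}

We give an overview of the results.

\subsection{Cubic surfaces}

The following statements are proved in \S\ref{sec:cubic}.

\begin{enumerate}
    \item The two points $x_\pm$ still cannot be told apart, in the relevant
        sense, by $H^1(\cM)$ and $H^2(\cM)$. For $H^1$ this is a calculation with
        quadratic forms on the $E_6$ lattice modulo $3$. For $H^2$ it holds
        because that group is $3$-locally projective. Hence the genus is at
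        least $19$.
    \item The group $H^4(\cM)$ is a free module over the group generated by a
        Coxeter element of type $A_2$. Together with suitable circle quotients
        of $Z$, this kills the top obstruction. Hence the genus is at most $19$.
\end{enumerate}

\subsection{Plane quartics}

In \S\ref{sec:quartic} we map closed $14$-manifolds into the space of quartics so
that the top cohomology class comes from the monodromy group. They are bundles
of $6$-tori over $\SU_3/(\ZZ/2)^2$. The base plays the role of the orbit used in
\cite{CG24}. The fiber is detected by a Stiefel--Whitney class, as in the
arguments of Fuks and Vassiliev for braid groups (cf.\ \cite{Vas88}).

\subsection{Algorithms}

Appendix \ref{app:algorithms} translates the results to Smale's model. For small
enough precision, every algorithm for the three problems has at least $18$, $14$
and $14$ branchings, respectively. On a compact set of inputs these numbers of
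branchings suffice for every precision.

\subsection{Outlook}

Two related questions are not settled here. The algorithms of Appendix
\ref{app:algorithms} depend on the compact set of inputs, and we do not claim
that the same number of branchings suffices arbitrarily close to the
discriminant. We also do not compute the genus for the problem of finding a
single line, bitangent or flex.

\section*{Glossary and conventions}

\begin{itemize}
    \item $R = \ZZ_{(3)}$. Cohomology is integral unless stated otherwise.
    \item A \emph{lattice} is a module over a group which is finitely generated
        and free over the coefficient ring. Its dual is denoted $L^\vee$.
    \item $C^*(X)$ is the cochain complex of a $G$-space, as an object of the
        derived category of $G$-modules. Tensor products are derived.
    \item $C_{\le j}$ is the truncation of $C$ with the same cohomology in
        degrees $\le j$ and none above.
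    \item A complex is \emph{perfect} if it is equivalent to a bounded complex
        of finitely generated projective modules over the group ring.
    \item We use that a smooth complex variety with an action of a finite group
        $G$ is equivariantly homotopy equivalent to a finite $G$-CW complex, and
        that a smooth affine variety of dimension $d$ is homotopy equivalent to
        a $d$-dimensional CW complex.
\end{itemize}

\section{Schwarz genus and Tate cohomology}

Throughout this section $G$ is a finite group.

\subsection{The genus of a covering}

\begin{defi}
The \emph{genus} of a covering $Z \to X$ is the least $g$ such that $X$ is a
union of $g$ open sets, over each of which the covering has a section.
\end{defi}

The genus does not increase under pullback, and it does not change if we replace
$Z$ by a disjoint union of copies of $Z$. Let $I \subset \ZZ G$ be the
augmentation ideal and let $e \in H^1(G;I)$ be the class of the extension
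$0 \to I \to \ZZ G \to \ZZ \to 0$.

\begin{prop}[\cite{Sch66}, cf.\ \cite{DPS04}]\label{prop:schwarz}
Let $Z \to X$ be a principal $G$-covering of a manifold, of genus $g$.
\begin{enumerate}
    \item For every subgroup $H \subset G$, every $H$-module $M$ and every
        $n \ge g$, the map $H^n(H;M) \to H^n(Z/H;M)$ is zero.
    \item If $X$ has the homotopy type of a $d$-dimensional CW complex, then
        $g \le d+1$. If moreover $d \ge 3$ and $e^d$ vanishes in
        $H^d(X;I^{\otimes d})$, then $g \le d$.
\end{enumerate}
\end{prop}

Indeed, the genus is at most $k$ if and only if $Z$ maps equivariantly to the
$k$-fold join of $G$. This is a free $(k-2)$-connected $G$-complex of dimension
$k-1$, and $e^k$ is the primary obstruction to such a map.

\subsection{Tate cohomology of complexes}

We recall some standard properties of Tate hypercohomology (cf.\
\cite[VI, VII]{Bro82}). Its use for group actions goes back to Swan
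\cite{Swa60}. Let $C$ be a bounded cochain complex of $G$-modules, with derived
coinvariants $C_{hG}$. There is a natural long exact sequence
\begin{equation}\label{eq:norm}
    \cdots \lra \hH^{n-1}(G;C) \lra H^n(C_{hG}) \overset{N}{\lra} H^n(G;C)
    \lra \hH^n(G;C) \lra \cdots .
\end{equation}
\begin{enumerate}[label=(T\arabic*)]
    \item\label{T1} If $C$ is perfect, then $\hH^*(G;C \otimes M) = 0$ for every
        module $M$. This applies to the cochains of a finite free $G$-complex.
    \item\label{T2} If $C$ has no cohomology above degree $d$, then neither has
        $C_{hG}$, and $H^d(C_{hG}) = H^d(C)_G$. In particular,
        $H^n(G;C) \cong \hH^n(G;C)$ for $n > d$.
    \item\label{T3} Multiplication by $e$ is a natural isomorphism
        $\hH^n(G;C) \cong \hH^{n+1}(G;C \otimes I)$.
\end{enumerate}

\subsection{Circle quotients}

The following lemma will remove the top obstruction. Its second part allows the
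quotient to have nontrivial stabilizers.

\begin{lem}\label{lem:circle}
Let $Z \to Y$ be a $G$-equivariant map of smooth varieties, where $G$ acts freely
on $Z$ and $H^n(Y) = 0$ for $n > d$. Assume one of the following:
\begin{enumerate}
    \item $G$ acts freely on $Y$.
    \item $Z \to Y$ is an equivariant principal $\CC^*$-bundle, and
        $L = H^d(Y)$ is a projective module over the stabilizer of every point
        of $Y$.
\end{enumerate}
Then $H^{d+1}(G;M) \to H^{d+1}(Z/G;M)$ is zero for every lattice $M$.
\end{lem}
\begin{proof}
Put $C = C^*(Y) \otimes M$ and $B = C^*(Z) \otimes M$. The map factors through
$H^{d+1}(G;C) \to H^{d+1}(G;B)$. In case (1) the source vanishes by \ref{T1} and
\ref{T2}.

In case (2) there is a Gysin triangle $C \to B \to C[-1]$. It suffices to show
that the bottom arrow of the square
\[
\begin{tikzcd}
    H^{d+1}(B_{hG}) \ar[r] \ar[d,"N"'] & H^d(C_{hG}) \ar[d,"N"]\\
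    H^{d+1}(G;B) \ar[r] & H^d(G;C)
\end{tikzcd}
\]
is injective. The left arrow is bijective by \ref{T1}. The top arrow is
bijective by \ref{T2}, both groups being $(L \otimes M)_G$. So we must show that
the right arrow is injective, that is, that
$\hH^{d-1}(G;C) \to H^d(C_{hG})$ is zero.

Let $t\colon C^*(Y) \to L[-d]$ be the projection to the top cohomology. The map
$t \otimes M$ induces an isomorphism on $H^d((-)_{hG})$. By naturality of
\eqref{eq:norm}, it is enough to show that it induces zero on Tate cohomology.
Represent $C^*(Y)$ by a finite cellular cochain complex $D$. Its terms are sums
of modules $\ZZ[G/H]$, where $H$ fixes a point of $Y$. By hypothesis, each
$\ZZ[G/H] \otimes L$ is projective, so that $D \otimes D^\vee \otimes L$ is
perfect. By duality, $t$ factors as
\[
    D \lra D \otimes D^\vee \otimes L[-d] \lra L[-d],
\]
and the claim follows from \ref{T1}.
\end{proof}

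\section{Cubic surfaces and their lines}\label{sec:cubic}

Let $\cU \subset \PP^{19}$ be the affine variety of smooth cubic surfaces, and let
$\widehat{\cU} \subset \CC^{20}$ be the space of their equations.

\subsection{The results}

\begin{thm}\label{thm:cubic}
The covering by orderings of the $27$ lines has genus $19$, both over $\cU$ and
over $\widehat{\cU}$.
\end{thm}
\begin{proof}
The covering is a disjoint union of copies of the covering by markings
(\S\ref{sub:marked}), so we may use the latter. Its genus over $\widehat{\cU}$ is
at least $19$ by Corollary \ref{cor:lower}. Its genus over $\cU$ is at most $19$
by Proposition \ref{prop:upper}. The covering of $\widehat{\cU}$ is pulled back
from $\cU$.
\end{proof}

\subsection{Marked cubic surfaces}\label{sub:marked}

We recall some classical facts (cf.\ \cite[Chapter 9]{Dol12}). A \emph{marking} of
a smooth cubic surface is an ordered set of six disjoint lines on it. It
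identifies the primitive second cohomology with the root lattice $\Lambda$ of
type $E_6$. The group $W$, of order $2^7 \cdot 3^4 \cdot 5$, acts simply
transitively on the markings, so that the marked surfaces form a principal
$W$-covering $Z \to \cU$.

The group $\PGL_4(\CC)$ acts freely on $Z$ and commutes with $W$. The quotient is
a principal bundle $\pi\colon Z \to \cM$. By contracting the six lines, $\cM$ is
identified with the space of projective equivalence classes of sextuples
$(p_1,\dots,p_6)$ in $\PP^2$ with no three points on a line and not all on a
conic. The stabilizer in $W$ of a point of $\cM$ is the automorphism group of the
surface, and it acts on the fiber of $\pi$ through its embedding in
$\PGL_4(\CC)$.

Moving four of the points to a standard frame identifies $\cM$ with the complement
of a hypersurface in $\CC^4$. Hence $\cM$ is affine, $H_1(\cM)$ and $H^2(\cM)$ are
torsion-free, and $H^1(\cM)$ is the group of invertible regular functions modulo
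constants. We use the following part of the computation of Bergvall and
Gounelas.

\begin{thm}[\cite{BG23}]\label{thm:bg}
The representation $H^2(\cM;\CC)$ of $W$ is irreducible of dimension $81$, and
$H^4(\cM;\CC)$ has dimension $150$.
\end{thm}

\begin{cor}\label{cor:h2}
The module $H^2(\cM;R)$ is projective over $RW$.
\end{cor}
\begin{proof}
It is a lattice in an absolutely irreducible representation whose dimension is
divisible by the order of a Sylow $3$-subgroup. Such a lattice is projective
\cite[\S 16.4]{Ser77}.
\end{proof}

Let $\Phi$ be the set of the $36$ pairs $\pm\alpha$ of roots, and put
$U = H^1(\cM;R)$. The next description is known from the work of Hacking, Keel
and Tevelev \cite{HKT09}. We include the short argument, as the integral
structure matters for us.

\begin{lem}\label{lem:units}
There is an exact sequence of $RW$-lattices
\[
    0 \lra U \lra R[\Phi] \lra \Sym^2(\Lambda \otimes R) \lra 0,
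\]
where the second map sends $\pm\alpha$ to $\alpha^2$.
\end{lem}
\begin{proof}
Let $\alpha \ne \alpha'$ be simple roots, and let $\gamma$ be the sum of the
simple roots strictly between them in the Dynkin diagram. Then
\[
    2\alpha\alpha' = (\alpha+\gamma+\alpha')^2 - (\alpha+\gamma)^2
    - (\gamma+\alpha')^2 + \gamma^2 .
\]
So the second map is surjective, and its kernel has rank $36 - 21 = 15$.

An invertible function on $\cM$ is, up to a constant, a Laurent monomial in the
twenty determinants $[ijk] = \det(p_i,p_j,p_k)$ and the conic determinant $Q$,
of degree zero in each $p_i$. Thus $U$ is a direct summand of rank $15$ of the
$R$-module $R^{21}$ of exponents.

Now put $p_i = (t_i^3, t_i, 1)$. This defines the classical $W$-equivariant map
from the complement of the $E_6$ reflection arrangement to $\cM$ (cf.\
\cite{HKT09}), the roots being $t_i - t_j$, $t_i+t_j+t_k$ and $t_1+\dots+t_6$ up
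to sign. The first cohomology of the complement is $R[\Phi]$. Up to sign,
\[
    [ijk] = (t_i+t_j+t_k)(t_i-t_j)(t_j-t_k)(t_k-t_i), \qquad
    Q = (t_1+\dots+t_6)\prod_{i<j}(t_i-t_j).
\]
The exponents of a monomial can be read off from the first factors. Hence the
pullback $U \to R[\Phi]$ is split injective over $R$. The sum of the squares of
the linear factors is $3(t_i^2+t_j^2+t_k^2)$ for $[ijk]$, and $6\sum t_i^2$ for
$Q$. It therefore vanishes for a monomial of degree zero in each $p_i$. So $U$
lies in the kernel, and equality follows by comparing ranks.
\end{proof}

\subsection{Cohomology of the dual lattice of units}

We use the decomposition of $E_6$ with respect to a subsystem $A_2^3$. Let $a_i$,
$b_j$, $c_k$, for $i,j,k \in \ZZ/3$, be the weights of the standard
representations of the three factors, so that
$\sum a_i = \sum b_j = \sum c_k = 0$. Up to sign, the roots are the $27$ vectors
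$a_i+b_j+c_k$ and the three \emph{triples}
\[
    \{a_{i+1}-a_i\}, \qquad \{b_{j+1}-b_j\}, \qquad \{c_{k+1}-c_k\}.
\]
Let $V \cong (\ZZ/3)^3$ be the subgroup of $W$ generated by the rotations
$g_1,g_2,g_3$ of the three factors. We normalize them to act on functions of
$(i,j,k)$ by adding $1$ to the respective variable. With $\beta$ the Bockstein,
\[
    H^*(V;\FF_3) = \textstyle\bigwedge(x_1,x_2,x_3) \otimes \FF_3[y_1,y_2,y_3],
    \qquad y_r = \beta x_r,
\]
where the $x_r$ are dual to the $g_r$.

\begin{prop}\label{prop:kappa}
For every $\kappa \in H^1(V;U^\vee)$, the product $x_1x_2x_3\,\kappa$ vanishes in
$H^4(V;U^\vee/3)$.
\end{prop}

We prepare the proof by describing $U^\vee/3$. By Lemma \ref{lem:units}, it equals
$\cF/\cQ$, where $\cF$ is the space of functions $\Phi \to \FF_3$ and $\cQ$ is the
$21$-dimensional subspace spanned by products of two linear forms
$\Lambda \to \FF_3$. Write
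\[
    \cF = \cF_0 \oplus \cF_1 \oplus \cF_2 \oplus \cF_3
\]
for the functions supported on the $27$ roots and on the three triples. We write
elements of $\cF_0$ as polynomials in $i,j,k$ of degree at most $2$ in each
variable, and we let $1_r \in \cF_r$ be the constant function $1$.

The lattice $\Lambda$ consists of the integer combinations
$\sum u_i a_i + \sum v_j b_j + \sum w_k c_k$ with $\sum u_i = \sum v_j = \sum w_k$.
Such a combination is zero exactly when all nine coefficients are equal. So a
linear form on $\Lambda$ is the same as a function $f_1(i)+f_2(j)+f_3(k)$ on the
$27$ roots for which the nine values of $f_1,f_2,f_3$ add up to zero. Over
$\FF_3$ we get the basis
\[
    [1],\quad [i],\quad [j],\quad [k],\quad [i^2-j^2],\quad [j^2-k^2].
\]
The form $[1]$ vanishes on all three triples. The form $[i]$ equals $1$ on the
first triple and vanishes on the others, and similarly for $[j]$ and $[k]$.

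\begin{lem}\label{lem:module}
\begin{enumerate}
    \item The projection of $\cQ$ to $\cF_0$ is spanned by the $19$ monomials
        which involve at most two of the variables. Its kernel is spanned by
        $1_1-1_2$ and $1_2-1_3$.
    \item The class $h$ of $ijk \in \cF_0$ is $V$-invariant in $\cF/\cQ$, and
        $(\cF/\cQ)^V$ has dimension $2$.
    \item We have $x_r x_s h = 0$ in $H^2(V;\cF/\cQ)$ for all $r \ne s$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) No monomial in a product of two linear forms involves all three variables.
All monomials of total degree at most $2$ occur. So do the remaining nine, by
the identities $(i^2-k^2)k = i^2k-k$ and $(i^2-j^2)^2 = i^2j^2+i^2+j^2$ of
functions. The kernel therefore has dimension $2$. It contains
$[i]^2-[j]^2-[1][i^2-j^2] = 1_1-1_2$, and likewise $1_2-1_3$.

(2) We have $(g_1-1)\,ijk = jk = [j][k]$ in $\cF$, and similarly for $g_2$ and
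$g_3$. So $h$ is invariant. Let $J$ be the lattice of functions $\ZZ/3 \to R$
modulo constants. By (1), there is an exact sequence
\[
    0 \lra (\cF_1 \oplus \cF_2 \oplus \cF_3)/(1_1-1_2,\,1_2-1_3)
    \lra \cF/\cQ \lra J^{\otimes 3}/3 \lra 0 .
\]
The invariants on the right are spanned by $ijk$. An invariant $(f_1,f_2,f_3)$ on
the left has $(g_r-1)f_r = 0$ for each $r$, since no nonzero relation is
supported on a single triple. So the invariants on the left are spanned by $1_1$.

(3) By symmetry it suffices to treat $x_2x_1h$. Let $N$ be the image of
$\cF_2 \oplus \cF_3$ in $\cF/\cQ$, and put $f = \frac12 i(i-1)jk$. Then
\[
    (g_1-1)f = ijk, \qquad (g_2-1)f = \tfrac12 i(i-1)k, \qquad
    (g_3-1)f = \tfrac12 i(i-1)j .
\]
The last two lie in $N$ modulo $\cQ$. Indeed $ik = [i][k]$, and the function
$i^2k-[i^2-k^2][k]-[1][k]$ is supported on the third triple. The same applies
with $j$ in place of $k$. Thus
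\[
    \gamma(v) = x_1(v)h-(v-1)f
\]
is a cocycle with values in $N$ which represents $x_1h$. It vanishes on $g_1$,
and $g_1$ acts trivially on $N$. So it is inflated from a class
$\gamma \in H^1(V';N)$, where $V' = V/\langle g_1\rangle$.

Consider the exact sequence $0 \to \FF_3 \to \cF_2 \oplus \cF_3 \to N \to 0$ of
$V'$-modules. By Shapiro's lemma, the first map induces, up to sign, the
restriction
\[
    H^n(V';\FF_3) \lra H^n(\langle g_3\rangle;\FF_3) \oplus
    H^n(\langle g_2\rangle;\FF_3).
\]
This map is surjective for $n \ge 1$, so the connecting map $\partial$ is
injective on $H^n(V';N)$ for $n \ge 1$. For $n=2$ the kernel of the restriction
is spanned by $x_2x_3$, so $\partial\gamma$ is a multiple of $x_2x_3$. Hence
$\partial(x_2\gamma) = \pm x_2\,\partial\gamma = 0$, and $x_2\gamma = 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kappa}]
Let $\delta\colon (U^\vee/3)^V \to H^1(V;U^\vee)$ be the integral Bockstein. We
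first show that $\delta h$ generates the finite $3$-group $H^1(V;U^\vee)$.

The group $V$ has four orbits on $\Phi$, and its invariants in $\Sym^2\Lambda$
have rank $3$. So $(U^\vee)^V$ has rank $1$. By Lemma \ref{lem:module}(2), the
image of $\delta$ then has order $3$. This image is the subgroup killed by $3$,
so $H^1(V;U^\vee)$ is cyclic.

Restriction to the $27$ roots defines a map of lattices
$U^\vee \to J^{\otimes 3}$. Since $J^{\otimes 3}$ has no invariants, $\delta h$
has nonzero image in
\[
    H^1(V;J^{\otimes 3}) \cong (J^{\otimes 3} \otimes \QQ/R)^V .
\]
This group is killed by $3$, because $1+g_1+g_1^2$ acts as zero on
$J^{\otimes 3}$. So $\delta h$ is not divisible by $3$, and is a generator.

The reduction of $\delta h$ modulo $3$ is $\beta h$, and the Leibniz rule gives
\[
    x_1x_2x_3\,\beta h = (y_1x_2x_3-x_1y_2x_3+x_1x_2y_3)\,h
    - \beta(x_1x_2x_3\,h).
\]
Every term on the right vanishes by Lemma \ref{lem:module}(3).
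\end{proof}

\subsection{The fiber class and the lower bound}

In this subsection all coefficients are $R$-modules. Put $A = C^*(\cM;R)$ and
$B = C^*(Z;R)$. The cohomology $H^*(\PU_4;R)$ is an exterior algebra on
generators of degrees $3$, $5$ and $7$, so it vanishes in degrees $13$ and $14$.
As $\PGL_4(\CC)$ is connected, the higher direct images of the constant sheaf
under $\pi$ are $W$-equivariantly constant. Truncating the derived direct image
above degree $12$ and taking derived global sections gives a triangle of
complexes of $RW$-modules
\begin{equation}\label{eq:triangle}
    A[-16] \lra B^\flat \lra B .
\end{equation}
The complex $B^\flat$ has no cohomology above degree $4+12 = 16$, and the unit
$R \to B$ factors canonically through it. Since $B$ is perfect, the first arrow of
\eqref{eq:triangle} is an isomorphism on Tate cohomology.

\begin{defi}
The \emph{fiber class} $\tau \in \hH^{-16}(W;A)$ is the element corresponding to
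the unit in $\hH^0(W;B^\flat)$.
\end{defi}

We use the same letter for its restriction to $V$. The construction also applies
to the fiber over a $V$-fixed point $x \in \cM$. In that case $A$ is replaced by
$R$, the complex $B^\flat$ has no cohomology above degree $12$, and the fiber
class is the restriction $\tau_x \in \hH^{-16}(V;R)$ of $\tau$ to $x$.

\begin{lem}\label{lem:criterion}
\begin{enumerate}
    \item Let $x$ be a $V$-fixed point. If $m \in H^{15}(V;\FF_3)$ is nonzero on
        $\pi^{-1}(x)/V$, then $\tau_x m \ne 0$ in $\hH^{-1}(V;\FF_3)$.
    \item Let $e$ be the class of the augmentation extension of $RV$. If $e^{18}$
        vanishes on $Z/V$, then $\tau$ lies in the image of
        $\hH^{-16}(V;A_{\le 2})$.
\end{enumerate}
\end{lem}
\begin{proof}
For a module $M$, the triangle gives a commutative diagram with exact top row
\[
\begin{tikzcd}
    H^{n-16}(V;A \otimes M) \ar[r]\ar[d] & H^n(V;B^\flat \otimes M) \ar[r]\ar[d]
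    & H^n(V;B \otimes M)\\
    \hH^{n-16}(V;A \otimes M) \ar[r,"\cong"] & \hH^n(V;B^\flat \otimes M).
\end{tikzcd}
\]
A class $m \in H^n(V;M)$ maps to the middle of the top row by the unit, and the
corresponding element in the lower left corner is $\tau m$. For the fiber over
$x$ and $n=15$, the middle vertical arrow is bijective by \ref{T2}. This proves
(1).

For (2), take $M = I^{\otimes 18}$ and $m = e^{18}$. By exactness, $\tau e^{18}$
comes from $H^2(V;A \otimes M) = H^2(V;A_{\le 2} \otimes M)$, hence from
$\hH^2(V;A_{\le 2} \otimes M)$. We conclude by \ref{T3}.
\end{proof}

The nonvanishing in the first half of the next proof is the source of the bound
in \cite{CG24}.

\begin{lem}\label{lem:fermat}
There are $V$-fixed points $x_\pm \in \cM$ and a class $m \in H^{15}(V;\FF_3)$,
divisible by $x_1x_2x_3$, such that $(\tau_{x_+}-\tau_{x_-})\,m \ne 0$.
\end{lem}
\begin{proof}
The diagonal automorphisms of the Fermat surface form the $3$-torsion subgroup of
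a maximal torus $T \subset \PU_4$. A Sylow $3$-subgroup $\ZZ/3 \wr \ZZ/3$ of $W$
contains only one subgroup isomorphic to $(\ZZ/3)^3$, so all such subgroups of
$W$ are conjugate. We may therefore mark the Fermat surface so that its diagonal
automorphisms correspond to $V$. Call this point $x_+$.

The algebra $H^*(BT;\FF_3) = \FF_3[y_1,y_2,y_3]$ is free over
$H^*(B\PU_4;\FF_3) = H^*(B\SU_4;\FF_3)$, with quotient $H^*(\PU_4/T;\FF_3)$. The
Eilenberg--Moore spectral sequence of $\PU_4/V \to BV \to B\PU_4$ gives
\[
    H^*(\PU_4/V;\FF_3) \cong \textstyle\bigwedge(x_1,x_2,x_3) \otimes
    H^*(\PU_4/T;\FF_3).
\]
So there is a homogeneous polynomial $\Delta$ of degree $6$ in the $y_r$ such that
$m = x_1x_2x_3\Delta$ is nonzero on $\PU_4/V \simeq \pi^{-1}(x_+)/V$. By Lemma
\ref{lem:criterion}(1), $\tau_{x_+}m \ne 0$.

Let $w \in W$ be a product of three reflections, one from each factor of $A_2^3$.
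Conjugation by $w$ is inversion on $V$. Denote by $\sigma$ the involution it
induces on Tate cohomology, and put $x_- = wx_+$. Since $\tau$ is defined over
$W$, we have $\tau_{x_-} = \sigma\tau_{x_+}$. Now $\sigma$ negates all $x_r$ and
$y_r$, so $\sigma m = (-1)^9m = -m$. It acts trivially on
$\hH^{-1}(V;\FF_3) = H_0(V;\FF_3)$. Hence
\[
    \tau_{x_-}m = \sigma(\tau_{x_+}\,\sigma m) = -\tau_{x_+}m,
\]
and $(\tau_{x_+}-\tau_{x_-})\,m = 2\tau_{x_+}m \ne 0$.
\end{proof}

\begin{prop}\label{prop:lower}
The class $e^{18}$ is nonzero in $H^{18}(Z/V;I^{\otimes 18})$.
\end{prop}
\begin{proof}
Suppose it is zero. By Lemma \ref{lem:criterion}(2), $\tau$ lifts to $A_{\le 2}$.
By Corollary \ref{cor:h2} and \ref{T1}, it lifts further to
$\hH^{-16}(V;A_{\le 1})$. Consider the triangle
\[
    R \lra A_{\le 1} \lra U[-1].
\]
The restrictions to $x_+$ and $x_-$ are $V$-equivariant maps $A_{\le 1} \to R$
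which agree on $R$. Their difference thus factors through a map $U[-1] \to R$,
that is, through a class $\kappa \in H^1(V;U^\vee)$. It follows that
\[
    \tau_{x_+}-\tau_{x_-} = \langle\kappa,\theta\rangle
    \qquad \text{for some } \theta \in \hH^{-17}(V;U).
\]
By Proposition \ref{prop:kappa}, the right side is killed by $x_1x_2x_3$. This
contradicts Lemma \ref{lem:fermat}.
\end{proof}

\begin{cor}\label{cor:lower}
The covering of $\widehat{\cU}$ by markings has genus at least $19$.
\end{cor}
\begin{proof}
The discriminant of quaternary cubic forms has degree $32$. So the marked forms of
discriminant $1$, taken modulo $V$, form a $32$-fold covering of $Z/V$. By the
transfer, $e^{18}$ remains nonzero on it, hence on the space of all marked forms
modulo $V$. Now apply Proposition \ref{prop:schwarz}(1).
\end{proof}

\subsection{The top cohomology of the moduli space}

Let $C \subset W$ be the group of order $3$ which permutes $p_1,p_2,p_3$
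cyclically. It is generated by a Coxeter element of a subsystem of type $A_2$.

\begin{prop}\label{prop:free}
The $\ZZ C$-module $H^4(\cM)$ is free.
\end{prop}

The proof uses an elementary fact about toric arrangements. Call a finite set of
nontrivial characters of $(\CC^*)^r$ \emph{unimodular} if it spans the character
lattice and each linearly independent subset extends to a basis of that lattice.
Let $X$ be the complement of the kernels of these characters. The \emph{chambers}
of $X$ are the components of $X \cap \RR_{>0}^r$. In logarithmic coordinates they
are open convex cones.

\begin{lem}\label{lem:chambers}
For a unimodular set of characters, the chambers generate the Borel--Moore
homology group $H^{\mathrm{BM}}_r(X) \cong H^r(X)$.
\end{lem}
\begin{proof}
We may assume that no two characters are inverse to each other, and we argue by
induction on their number. If there are exactly $r$, then
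$X = (\CC \setminus \{0,1\})^r$. The intervals $(0,1)$ and $(1,\infty)$ form a
basis of $H_1^{\mathrm{BM}}$ of each factor, and the claim follows.

Otherwise, delete a character $\chi$ so that the others still span, and let
$X' \supset X$ be the resulting complement. Then $X'' = X' \setminus X$ is the
complement for a smaller unimodular set of characters of the torus $\ker\chi$.
In the exact sequence
\[
    H_r^{\mathrm{BM}}(X') \lra H_r^{\mathrm{BM}}(X) \lra
    H_{r-1}^{\mathrm{BM}}(X''),
\]
each chamber of $X'$ maps to a sum of chambers of $X$, and each chamber of $X''$
is, up to sign, the image of an adjacent chamber of $X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
By Theorem \ref{thm:bg}, $H^4(\cM)$ has rank $150$. It suffices to generate it by
$50$ elements over $\ZZ C$.

Let $\cM'$ be the moduli space of sextuples in which no three points lie on a line,
except possibly $p_1,p_2,p_3$. Take $p_4,p_5,p_6$ to be the coordinate points.
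The coordinates of $p_1,p_2,p_3$ then form a $3 \times 3$ matrix $(p_{ia})$ with
nonzero entries, up to scaling of rows and columns. In this $4$-dimensional
torus, $\cM'$ is the complement of the kernels of the nine characters
\[
    \chi_{ia} = \frac{p_{i,a}\,p_{i+1,a+1}}{p_{i+1,a}\,p_{i,a+1}},
    \qquad i,a \in \ZZ/3 .
\]
They generate the character lattice, and their relations are generated by the
triviality of the row and column products of $(\chi_{ia})$. In other words, they
are the classes of the edges in $H^1(K_{3,3};\ZZ)$, so they form a unimodular set.

A chamber is determined by the signs of the $\log\chi_{ia}$, and no row or column
of signs is constant. By inclusion and exclusion over the columns, there are
$216 - 3 \cdot 54 + 3 \cdot 18 - 6 = 102$ such sign matrices. The group $C$
permutes the rows of signs cyclically, so it fixes no chamber. By Lemma
\ref{lem:chambers}, $H^{\mathrm{BM}}_4(\cM')$ is generated by $34$ elements over
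$\ZZ C$.

The complement $\cM' \setminus \cM$ is the union of the locus $D_1$ where
$p_1,p_2,p_3$ lie on a line and the locus $D_2$ where the six points lie on a
conic. Such a conic is smooth, since a pair of lines would force a forbidden
collinear triple. So $D_1$ and $D_2$ are disjoint, and $D_2 \cong M_{0,6}$. Also
$D_1 \cong M_{0,6}$, by recording $p_1,p_2,p_3$ and the three points in which
their line meets the coordinate triangle. In both cases $C$ permutes the
coordinates of
\[
    M_{0,6} = \{(t_1,t_2,t_3) \in (\CC^*)^3 \mid t_i \ne 1,\ t_i \ne t_j\}.
\]
This is again the complement for a unimodular set. It has $24$ chambers, which
$C$ permutes freely. So each $H_3^{\mathrm{BM}}(D_i)$ is generated by $8$ elements
over $\ZZ C$.

Finally, $H_3^{\mathrm{BM}}(\cM') \cong H^5(\cM') = 0$, so the sequence
\[
    H_4^{\mathrm{BM}}(\cM') \lra H_4^{\mathrm{BM}}(\cM) \lra
    H_3^{\mathrm{BM}}(D_1) \oplus H_3^{\mathrm{BM}}(D_2) \lra 0
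\]
is exact. Hence $34+8+8 = 50$ elements generate
$H_4^{\mathrm{BM}}(\cM) \cong H^4(\cM)$.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
The covering $Z \to \cU$ has genus at most $19$.
\end{prop}
\begin{proof}
The variety $\cU$ is affine of dimension $19$. By Proposition
\ref{prop:schwarz}(2), we must show that $e^{19} \in H^{19}(W;I^{\otimes 19})$
vanishes on $\cU$. The indices of the Sylow subgroups of $W$ have no common
divisor. By the transfer, it therefore suffices to show that $e^{19}$ vanishes on
$Z/P$ for a Sylow $p$-subgroup $P$, where $p = 2,3,5$. In each case we apply
Lemma \ref{lem:circle} with $d = 18$.

Let $p=2$. Since there are $45$ tritangent planes, $P$ fixes one of them. So each
marked surface $S$ carries a distinguished tritangent plane $\Pi$ in its
anticanonical space. Let $Y$ be the bundle over $\cM$ of linear embeddings
$\Pi \to \PP^3$. Restriction to $\Pi$ is a $P$-equivariant map $Z \to Y$. The
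fiber of $Y \to \cM$ consists of the injective maps $\CC^3 \to \CC^4$ up to
scalars, and is homotopy equivalent to a closed $14$-manifold. So $H^n(Y) = 0$
for $n > 18$. An element of $P$ fixing a point of $Y$ is an automorphism of $S$
which fixes $\Pi$ pointwise. Its fixed locus in $S$ is smooth and contains two
lines that meet, so it is all of $S$. Thus $P$ acts freely on $Y$.

Let $p=3$ or $5$. Let $Y$ be the quotient of $Z$ by the subgroup
$\CC^* = \{\diag(t,t,1,1)\}$ of $\PGL_4(\CC)$. The fiber of $Y \to \cM$ is
homotopy equivalent to the closed oriented $14$-manifold $\PU_4/S^1$. So
$H^n(Y) = 0$ for $n > 18$, and $H^{18}(Y) \cong H^4(\cM)$ as $P$-modules. The
stabilizer in $P$ of a point of $Y$ is a group of automorphisms of a smooth cubic
surface $\{F=0\}$ which have the form $\diag(t,t,1,1)$.

Suppose that $t \ne 1$ occurs. Write $F = F_0+F_1+F_2+F_3$ according to the degree
in the first two variables. At least two terms are nonzero, since the
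automorphism group is finite. As $F$ is an eigenvector and $t$ has odd order,
this forces $t^3=1$ and $F = F_0+F_3$. So for $p=5$ the action is free. For $p=3$
a nontrivial stabilizer has order $3$ and fixes exactly six points of the
surface. By the Lefschetz formula, its generator has trace $3$ on $\Lambda$, so
its fixed space has codimension $2$. It is therefore a Coxeter element of a
subsystem $A_2$. All these subsystems are conjugate, so the stabilizer is
conjugate to $C$. By Proposition \ref{prop:free}, part (2) of Lemma
\ref{lem:circle} applies.
\end{proof}

\section{Plane quartics, their bitangents and their flexes}\label{sec:quartic}

Every smooth plane quartic has $28$ bitangents, including the tangent lines at
hyperflexes. They correspond to the odd theta characteristics (cf.\
\cite[Chapter 6]{Dol12}). For the flexes we take as the base the space of smooth
quartics whose $24$ flexes are distinct.

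\subsection{The results}

\begin{thm}\label{thm:quartic}
The coverings by orderings of the $28$ bitangents and of the $24$ flexes have genus
$15$, both over the spaces of curves and over the spaces of equations.
\end{thm}
\begin{proof}
Both spaces of curves are complements of hypersurfaces in $\PP^{14}$, so the genus
is at most $15$. The lower bounds over the spaces of equations follow from
Proposition \ref{prop:torus}, whose hypotheses are verified in
\S\ref{sub:bitangents} and \S\ref{sub:flexes}.
\end{proof}

\subsection{Symmetric tori}

Let $K \cong (\ZZ/2)^2$ be the group of diagonal matrices in $\SU_3$ with entries
$\pm1$. Let $\mathcal{E}$ be either of the two spaces of equations, with its
natural action of $\SU_3$.

\begin{prop}\label{prop:torus}
Let $K$ act faithfully on $T = (S^1)^6$ by permuting the factors, and let
$f\colon T \to \mathcal{E}$ be equivariant. Suppose that every element of
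$\pi_1(T) = \ZZ^6$ with trivial monodromy lies in $2\ZZ^6$. Then the covering of
$\mathcal{E}$ has genus at least $15$.
\end{prop}
\begin{proof}
Extend $f$ to an $\SU_3$-equivariant map from the closed $14$-manifold
$X = \SU_3 \times_K T$. We have $\pi_1(X) = \ZZ^6 \rtimes K$. Suppose that $(n,v)$
has trivial monodromy. Then so has its commutator $v\epsilon-\epsilon$ with each
basis vector $\epsilon$ of $\ZZ^6$. This commutator is therefore even, so $v$
fixes every $\epsilon$. Hence $v=1$ and $n$ is even.

It follows that each component of the pulled back covering maps to the principal
covering of $X$ with group $G = (\ZZ/2)^6 \rtimes K$. By Proposition
\ref{prop:schwarz}(1), it suffices to find a class in $H^{14}(G;\FF_2)$ which is
nonzero on $X$.

The Chern classes $c_2,c_3$ restrict to the regular sequence
$(a^2+ab+b^2)^2$, $(ab(a+b))^2$ in $H^*(K;\FF_2) = \FF_2[a,b]$. By the
Eilenberg--Moore spectral sequence, $H^*(K;\FF_2) \to H^*(\SU_3/K;\FF_2)$ is
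surjective. Choose $u \in H^8(K;\FF_2)$ mapping to the top class. Let $w_6$ be the
top Stiefel--Whitney class of the representation of $G$ on $\RR^6$ by signed
permutations. It restricts to the top class of the fiber $T$ of
$X \to \SU_3/K$. By integration over the fiber, $u\,w_6$ is the top class of $X$.
\end{proof}

\subsection{Bitangents near four lines}\label{sub:bitangents}

The $K$-invariant quartic
\[
    F = (x+y+z)(-x+y+z)(x-y+z)(x+y-z)
\]
has the six nodes $(1,\pm1,0)$, $(0,1,\pm1)$, $(\pm1,0,1)$, which $K$ permutes
faithfully. They are the edges $q$ of the dual graph of the curve, which is the
complete graph on four vertices.

Let $E$ be the $K$-stable space spanned by $x^2y^2$, $x^3y$ and their cyclic
permutations. The values $t_q$ at the six vectors above are coordinates on $E$
which are permuted by $K$. For small $G \in E$, the curve $F+G=0$ is singular
exactly along six hypersurfaces with equations $t_q+O(|t|^2)=0$. So for small
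$\varepsilon$, the torus $T = \{|t_q| = \varepsilon\}$ parameterizes smooth
curves. The monodromies of its coordinate loops are the Picard--Lefschetz
transvections in the six disjoint vanishing cycles $v_q$.

Suppose that $n \in \ZZ^6$ acts trivially on the bitangents. The differences of odd
theta characteristics generate the $2$-torsion of the Jacobian. So $n$ acts
trivially on the first homology of the curve modulo $2$, which means that
\[
    \sum_q n_q \langle\gamma,v_q\rangle\langle\gamma',v_q\rangle \equiv 0 \pmod 2
\]
for all cycles $\gamma,\gamma'$. Take $\gamma$ and $\gamma'$ to be lifts of the two
triangles of the dual graph through a given edge $q$. They have no other edge in
common, so $n_q$ is even. Thus Proposition \ref{prop:torus} applies.

\subsection{Flexes near twelve hyperflexes}\label{sub:flexes}

We use the smooth $K$-invariant quartic
\[
    F = x^4+y^4+z^4+3(x^2y^2+y^2z^2+z^2x^2),
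\]
which is known to have twelve hyperflexes \cite{KK77}. Indeed, write
$\mathrm{i} = \sqrt{-1}$. Along the line $(1+s,1-s,\mathrm{i})$ we have
\[
    F = 5s^4, \qquad \partial_zF = 8\mathrm{i}+12\mathrm{i}s^2 .
\]
So $q_1 = (1,1,\mathrm{i})$ is a hyperflex, and so are its cyclic permutations
$q_2,q_3$. Their $K$-orbits consist of twelve points, which account for all $24$
flexes.

For a small perturbation $F+G$, there are two flexes near each hyperflex $q$. They
are the roots of a quadratic polynomial whose discriminant $d_q(G)$ is
holomorphic in $G$. We compute its linear part $\lambda_q$, up to a nonzero
factor. Near $q_1$ the curve is a graph $(1+s,1-s,\mathrm{i}+\phi(s))$, and the
flexes are the zeros of $\phi''$. For $G=0$ the function $\phi''$ has a double
zero at $s=0$. By Weierstrass preparation, $\lambda_{q_1}$ is proportional to the
first variation of $\phi''(0)$. The first variation of $\phi$ is
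$-G/\partial_zF$, which we may evaluate along the line up to an error $O(s^4)$.
So we can take
\[
    \lambda_{q_1}(G) = 2G_2-3G_0, \qquad \text{where }
    G(1+s,1-s,\mathrm{i}) = \textstyle\sum_k G_ks^k,
\]
and define the other $\lambda_q$ by symmetry. We restrict to the span $E$ of six
monomials:
\[
\begin{array}{c|cccccc}
    G & x^2y^2 & y^2z^2 & z^2x^2 & xyz^2 & x^2yz & xy^2z\\ \hline
    \lambda_{q_1}(G) & -7 & 1 & 1 & 5 & -5\mathrm{i} & -5\mathrm{i}
\end{array}
\]
The first three are $K$-invariant, and the last three transform by the three
nontrivial characters of $K$.

Let $\mu_a$ be the average of the four forms $\lambda_{vq_a}$, $v \in K$. The
circulant matrix with first row $(-7,1,1)$ is invertible, so $\mu_1,\mu_2,\mu_3$
are a basis of the invariant linear forms on $E$. The last three entries of the
table are nonzero, so the four forms $\lambda_{vq_1}$ span the same space as
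$\mu_1$ and the last three coordinates. Hence the $\lambda_{vq_1}$, together with
$\mu_2$ and $\mu_3$, are coordinates on $E$ which $K$ permutes faithfully.

Consider the torus given by $|\lambda_{vq_1}| = \eta$ and $|\mu_2| = |\mu_3| = 1$.
On it we have $\lambda_{vq_a} = \mu_a+O(\eta)$ for $a=2,3$. Fix $\eta$ so small
that these errors have absolute value less than $1$. Then scale the torus by a
factor so small that $|d_q-\lambda_q| < |\lambda_q|$ on it for all twelve $q$.
The resulting torus $T$ parameterizes smooth quartics with distinct flexes. The
six coordinates of a loop $n \in \ZZ^6$ are the winding numbers of the
$d_{vq_1}$, of $d_{q_2}$ and of $d_{q_3}$. If one of them is odd, the loop
exchanges the corresponding two flexes. Thus Proposition \ref{prop:torus}
applies, and the proof of Theorem \ref{thm:quartic} is complete.

\appendix

\section{From genus to branching}\label{app:algorithms}

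\subsection{Smale's model}

We spell out the passage to algorithms, following Smale \cite{Sma87} and
Vassiliev \cite{Vas88}. An \emph{algorithm} is a finite rooted tree whose input
consists of the real and imaginary parts of the coefficients of a form. Its nodes
perform arithmetic operations on real numbers, or \emph{branch} according to
whether a number already computed is nonnegative. Its leaves return an output.
An algorithm with $b$ branchings has $b+1$ leaves.

We represent points and lines in projective space by the Hermitian projections
onto the corresponding linear subspaces. An \emph{$\varepsilon$-algorithm} on a
set $\cC$ of forms returns, for each input in $\cC$, a list of matrices which is
entry by entry within $\varepsilon$ of some ordering of the solutions.

\subsection{The number of branchings}

\begin{cor}
Let $b = 18$ for the lines on a cubic surface, and $b=14$ for the bitangents or
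the flexes of a plane quartic.
\begin{enumerate}
    \item For every compact subset $\cC$ of the space of equations and every
        $\varepsilon>0$, there is an $\varepsilon$-algorithm on $\cC$ with $b$
        branchings.
    \item There are a compact subset $\cC$ and an $\varepsilon>0$ such that every
        $\varepsilon$-algorithm on $\cC$ has at least $b$ branchings.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorems \ref{thm:cubic} and \ref{thm:quartic}, the genus is $b+1$.

(1) Let $O_0,\dots,O_b$ be an open cover with sections. Choose continuous functions
$h_i$ on $\cC$ such that the sets $\{h_i>0\}$ cover $\cC$ and
$\{h_i \ge 0\} \subset O_i$. Both conditions are stable under small uniform
perturbations, so we may take the $h_i$ to be real polynomials. The algorithm
tests $h_0,\dots,h_{b-1}$ in turn and stops at the first index $i$ with
$h_i \ge 0$, or takes $i=b$ if there is none. It returns a polynomial
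approximation of the $i$th section on the compact set $\{h_i \ge 0\}$.

(2) Let $\cC$ be a compact deformation retract of the space of equations. The
covering has genus $b+1$ over $\cC$. Choose $\varepsilon$ smaller than a third of
the minimal distance between two solutions of an input in $\cC$. On the set of
inputs reaching a given leaf, the output is continuous, and it determines a
continuous ordering of the solutions. A section of a covering over a subset of a
metric space extends to an open neighborhood of that subset. So there are at
least $b+1$ leaves.
\end{proof}

\end{document}
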